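\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\Grav}{\mathcal{G}\textit{rav}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mdelta}{\mathcal{M}^\delta}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\di}{\mathfrak{d}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Diss}{\mathsf{Diss}}
\newcommand{\DT}{\mathbb{DT}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

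\title{Retractions of Brown's moduli spaces and the gravity operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Dupont--Vallette and Alm--Petersen: the cohomology of Brown's moduli spaces is pure, and their homology freely generates the dihedral gravity operad. The starting point is that, in Brown's moduli space, each boundary divisor has a global equation and each closed stratum is a retract. One induction with the Gysin sequence then splits the cohomology of $\M_{0,n}$ into the cohomologies of the closed strata, and both theorems can be read off from this splitting.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\M_{0,n}$ be the moduli space of smooth rational curves with $n$ marked points, and let $\Mbar_{0,n}$ be its compactification by stable curves. In his work on multiple zeta values~\cite{Brown}, Brown labeled the marked points by the sides of a polygon and kept only the boundary divisors that correspond to chords. This defines an intermediate variety
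$$\M_{0,n}\subset\Mdelta_{0,n}\subset\Mbar_{0,n}\ .$$
The subject of this paper is a pair of theorems about it, due to Dupont and Vallette~\cite{DV} and, independently, to Alm and Petersen~\cite{AP}. The first one is geometric.

\begin{thma}
For all $n\geq 3$ and all $k$, the mixed Hodge structure $H^k(\Mdelta_{0,n})$ is a direct sum of copies of $\Q(-k)$, that is, it is pure Tate of weight $2k$.
\end{thma}

The second one concerns Getzler's gravity operad~\cite{Getzler}, which is made of the homology groups of the spaces $\M_{0,n}$. It extends the theorem of Salvatore and Tauraso~\cite{ST} that the Lie operad is free as a nonsymmetric operad.

\begin{thmb}
As a dihedral operad, the gravity operad is freely generated by a module whose component of arity $n$ and degree $k$ is isomorphic to $H_{k+n-3}(\Mdelta_{0,n})$.
\end{thmb}

We deduce both from an explicit isomorphism
\begin{equation}\label{eqintro}
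\bigoplus_{\di}H^{k-|\di|}(D_\di)\xrightarrow{\ \cong\ }H^k(\M_{0,n})\ ,\qquad x\longmapsto \Big(\bigwedge_{c\in\di}\frac{1}{2\pi i}\frac{du_c}{u_c}\Big)\wedge r_\di^*(x)\ .
\end{equation}
Here $\di$ runs over the sets of non-crossing chords, $D_\di\subset \Mdelta_{0,n}$ is the corresponding closed stratum, the $u_c$ are its equations, and $r_\di:\Mdelta_{0,n}\to D_\di$ is a retraction obtained by forgetting points. The summand $\di=\varnothing$ shows that $H^k(\Mdelta_{0,n})$ embeds into $H^k(\M_{0,n})$, which gives Theorem~A. Residues are triangular with respect to~\eqref{eqintro}, which gives Theorem~B, compatibly with the dihedral actions and the mixed Hodge structures (Theorem~\ref{thmfree}). The argument also yields:
\begin{enumerate}[--]
\item a canonical choice of the isomorphism in Theorem~B (Remark~\ref{remcanonical});
\item the absence of torsion in the integral cohomology of $\Mdelta_{0,n}$ (Corollary~\ref{corointegral});
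\item the inversion formula of Bergstr\"om and Brown~\cite{BB} for its Betti numbers (Corollary~\ref{corobetti}).
\end{enumerate}

\smallskip

The earlier proofs have two parts. The first part establishes either freeness or purity. For freeness, Dupont and Vallette analyze a filtration of $H^\bullet(\M_{0,n})$ by chord diagrams, and Alm and Petersen construct a basis of such diagrams. For purity, Alm and Petersen introduce weighted versions of $\Mdelta_{0,n}$ and follow their cohomology through a sequence of blow-ups and deletions. The second part passes from one property to the other, and identifies the generators, by means of the cobar construction. In~\cite{DV} this uses a spectral sequence built from mixed Hodge modules, and in~\cite{AP} an operad of logarithmic currents. The proof below needs none of these tools, and does not use that $\Mdelta_{0,n}$ is affine. It takes only definitions from~\cite{DV}. Its inputs are the Gysin sequence and the classical facts on $\M_{0,n}$ and $\Mbar_{0,n}$ listed in Section~\ref{parmoduli}.

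\smallskip

Several ingredients come from earlier work. The functions $u_c$ and the forgetful maps between the spaces $\Mdelta_{0,n}$ are due to Brown~\cite[\S 2]{Brown}. The formula in~\eqref{eqintro} is the one that Dupont and Vallette apply to chord monomials, on the graded pieces of their filtration~\cite[\S 4.5--4.6]{DV}, and our final triangularity argument is parallel to their freeness criterion~\cite[\S 1.5]{DV}. The retractions $r_\di$ are components of the trivialisation maps with which Brown and Dupont renormalise string integrals~\cite[\S 2]{BD}. The induction is modeled on deletion and restriction for hyperplane arrangements~\cite[Chapter~5]{OT}. What we add is the observation that the retractions should be applied to the cohomology of Brown's spaces themselves. They then split the Gysin sequences, so that bijectivity of~\eqref{eqintro} requires no prior knowledge of either side.

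\subsection*{Layout.}
Section~\ref{secoperads} fixes the operadic vocabulary. Section~\ref{secsplitting} proves a splitting criterion for the complement of a normal crossing divisor, and Section~\ref{secBrown} checks its hypotheses for Brown's moduli spaces. Theorems~A and~B and their corollaries are derived in Section~\ref{secmain}.

\subsection*{Conventions.}
Varieties are complex, and cohomology has rational coefficients unless stated otherwise. The cup product is written $\wedge$. Restrictions of cohomology classes to open subsets are often left implicit.

\section{Dissections and dihedral cooperads}\label{secoperads}

This section recalls the definitions of~\cite[\S 1]{DV} that give Theorem~B its meaning.

\subsection{Polygons and their dissections}

A \emph{dihedral set} $(S,\delta)$ is a set $S$ of cardinality $n\geq3$, identified with the set of sides of an unoriented $n$-gon up to the symmetries of the latter. An \emph{arc} is a set of consecutive sides. A \emph{chord} joins two non-consecutive vertices; equivalently, it is a partition of $S$ into two arcs with at least two elements each.

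A \emph{dissection} is a possibly empty set of pairwise non-crossing chords, and $\Diss(S,\delta)$ is the set of dissections. A dissection $\di$ cuts the polygon into a set $P(\di)$ of $|\di|+1$ sub-polygons. The sides of $p\in P(\di)$ form a dihedral set $(E(p),\delta(p))$. For $e\in E(p)$, we let $S_e\subset S$ be the arc that $e$ separates from $p$, with $S_e=\{e\}$ if $e\in S$. The arcs $S_e$, for $e\in E(p)$, partition $S$ and follow one another in the order $\delta(p)$.

\subsection{Cofree dihedral cooperads}

A \emph{dihedral module} $\mathcal{X}$ is a functor from dihedral sets and their isomorphisms to graded mixed Hodge structures. We put
$$\mathcal{X}(\di):=\bigotimes_{p\in P(\di)}\mathcal{X}(E(p),\delta(p))\qquad\text{and}\qquad \DT^c(\mathcal{X})(S,\delta):=\bigoplus_{\di\in\Diss(S,\delta)}\mathcal{X}(\di)\ .$$
Cutting a dissected polygon along all subsets of its dissection makes $\DT^c$ a comonad.

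\begin{defi}[Dihedral cooperad]
The coalgebras $\mathcal{C}$ over $\DT^c$ are called \emph{dihedral cooperads}, and their structure maps are written $\Delta_\di:\mathcal{C}(S,\delta)\to\mathcal{C}(\di)$. The \emph{cofree} dihedral cooperad on $\mathcal{X}$ is $\DT^c(\mathcal{X})$.
\end{defi}

As for any comonad, a morphism of dihedral modules $\pi:\mathcal{C}\to\mathcal{X}$ induces a morphism of dihedral cooperads
\begin{equation}\label{eqTheta}
\Theta:\mathcal{C}\longrightarrow\DT^c(\mathcal{X})\ ,\qquad\text{with components}\quad \Theta_\di=\pi^{\otimes P(\di)}\circ\Delta_\di\ .
\end{equation}
Our modules are finite-dimensional in each arity, so linear duality exchanges cofree cooperads and free operads.

\section{A splitting criterion for normal crossing divisors}\label{secsplitting}

This section contains the induction on which the proof rests. It is purely topological.

\subsection{Residues}

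A smooth divisor $Z$ in a smooth variety $Y$ has a \emph{Gysin sequence}
$$\cdots\longrightarrow H^k(Y)\longrightarrow H^k(Y\setminus Z)\xrightarrow{\ \Res\ }H^{k-1}(Z)\longrightarrow H^{k+1}(Y)\longrightarrow\cdots\ ,$$
which is the exact sequence of the pair $(Y,Y\setminus Z)$ combined with the Thom isomorphism. Suppose that $Z$ is the zero scheme of a regular function $u$ on $Y$, and let $\omega\in H^1(Y\setminus Z)$ be the class of $\frac{1}{2\pi i}\frac{du}{u}$. The coboundary of the pair is $H^\bullet(Y)$-linear and sends $\omega$ to the Thom class. Hence
\begin{equation}\label{eqres}
\Res(y)=0\quad\text{and}\quad\Res(\omega\wedge y)=y|_Z\qquad\text{for all } y\in H^\bullet(Y)\ .
\end{equation}

Now let $X$ be a smooth variety, and let $(D_c)_{c\in A}$ be smooth divisors, possibly empty, indexed by a finite totally ordered set. We assume that they \emph{meet transversally}: those which pass through a given point are distinct coordinate hyperplanes in a suitable chart. For $I\subset A$ we put
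$$D_I:=\bigcap_{c\in I}D_c\ ,\qquad D_I^\circ:=D_I\setminus\bigcup_{c\notin I}D_c\ ,\qquad U:=X\setminus\bigcup_{c\in A}D_c\ ,$$
so that $D_\varnothing=X$ and $D_\varnothing^\circ=U$. For $c\notin I$, the variety $D^\circ_{I\cup\{c\}}$ is a smooth divisor in the open subset $D_I^\circ\cup D^\circ_{I\cup\{c\}}$ of $D_I$. We can thus take residues successively along the elements of a subset $J\subset A$, in increasing order, and get
$$\Res_J:H^\bullet(U)\longrightarrow H^{\bullet-|J|}(D_J^\circ)\ .$$
Residues anticommute, as one sees on logarithmic forms~\cite[\S 3.1]{Deligne}, so any other order gives the same map up to sign.

\subsection{The splitting}

\begin{prop}\label{propsplitting}
In the above situation, assume that:
\begin{enumerate}[(a)]
\item each $D_c$ is the zero scheme of a regular function $u_c$ on $X$;
\item each restriction map $H^\bullet(X)\to H^\bullet(D_I)$ has a graded linear section $\sigma_I$.
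\end{enumerate}
Let $\omega_c\in H^1(X\setminus D_c)$ be the class of $\frac{1}{2\pi i}\frac{du_c}{u_c}$, and let $\omega_I$ be the product of the $\omega_c$, $c\in I$, in increasing order. Then
$$\Psi:\bigoplus_{I\subset A}H^{\bullet-|I|}(D_I)\longrightarrow H^\bullet(U)\ ,\qquad \Psi(x):=\omega_I\wedge\sigma_I(x)\quad\text{for }x\in H^\bullet(D_I)\ ,$$
is an isomorphism. Moreover, for $x\in H^\bullet(D_I)$ we have
\begin{equation}\label{eqtriangular}
\Res_I\Psi(x)=x|_{D_I^\circ}\qquad\text{and}\qquad\Res_J\Psi(x)=0\quad\text{if }J\not\subset I\ .
\end{equation}
\end{prop}

\begin{proof}
We prove that $\Psi$ is bijective by induction on $|A|$. If $A$ is empty, then $\Psi$ is the identity. Otherwise, let $a$ be the smallest element of $A$, and put
$$Y:=X\setminus\bigcup_{c\neq a}D_c\qquad\text{and}\qquad Z:=D_a\cap Y\ ,$$
so that $U=Y\setminus Z$. The induction hypothesis applies to two families indexed by $A\setminus\{a\}$:
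\begin{enumerate}[--]
\item the divisors $D_c$ of $X$, with the functions $u_c$ and the sections $\sigma_J$;
\item the divisors $D_a\cap D_c$ of $D_a$, with the functions $u_c|_{D_a}$ and the sections $x\mapsto\sigma_{J\cup\{a\}}(x)|_{D_a}$.
\end{enumerate}
Their complements are $Y$ and $Z$. This gives the isomorphisms $\Psi'$ and $\Psi''$ in the diagram
$$\xymatrix@C=18pt{
0\ar[r]&\displaystyle\bigoplus_{I\not\ni a}H^{k-|I|}(D_I)\ar[r]\ar[d]^{\Psi'}_{\cong}&\displaystyle\bigoplus_{I}H^{k-|I|}(D_I)\ar[r]\ar[d]^{\Psi}&\displaystyle\bigoplus_{I\ni a}H^{k-|I|}(D_I)\ar[r]\ar[d]^{\Psi''}_{\cong}&0\\
0\ar[r]&H^k(Y)\ar[r]&H^k(U)\ar[r]^{\Res}&H^{k-1}(Z)\ar[r]&0\ .
}$$
The left square commutes by definition, and the right square commutes by~\eqref{eqres}. Since $\Psi''$ is onto, $\Res$ is onto in every degree. The Gysin sequence therefore breaks into short exact sequences, which means that the bottom row is exact. By the five lemma, $\Psi$ is an isomorphism.

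The first identity in~\eqref{eqtriangular} is obtained by applying~\eqref{eqres} once for each element of $I$. For the second one, pick $c\in J\setminus I$. The class $\omega_I\wedge\sigma_I(x)$ is defined on $U\cup D^\circ_{\{c\}}$, so its residue along $D^\circ_{\{c\}}$ vanishes. Up to sign, $\Res_J$ can be computed by taking this residue first.
\end{proof}

\section{Brown's moduli spaces and their strata}\label{secBrown}

We recall the moduli spaces and the gravity cooperad, and then check that Brown's spaces satisfy conditions (a) and (b).

\subsection{Classical facts on $\M_{0,S}$ and $\Mbar_{0,S}$}\label{parmoduli}

Let $S$ be a set of cardinality $n\geq3$. The variety $\Mbar_{0,S}$ parametrizes stable genus zero curves with points marked by $S$, and $\M_{0,S}$ is the locus of smooth curves. Each node of a stable curve divides $S$ into two parts. We use the following facts; see~\cite{Knudsen} and~\cite[\S 1]{Keel} for the first three.

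\begin{enumerate}
\item[(M1)] The variety $\Mbar_{0,S}$ is smooth. The complement of $\M_{0,S}$ is a union of smooth divisors $D_{P|Q}$ that meet transversally, indexed by the unordered partitions $S=P\sqcup Q$ with $|P|,|Q|\geq2$. A curve lies in $D_{P|Q}$ if and only if one of its nodes induces $P|Q$. A set of these divisors has a common point if and only if the partitions are those cut out by the internal edges of a tree with leaves $S$ and with vertices of valence at least $3$. Their intersection is then identified, by gluing curves, with $\prod_v\Mbar_{0,E(v)}$, where $E(v)$ is the set of edges at the vertex $v$.
\item[(M2)] For $T\subset S$ with $|T|\geq3$, there is a morphism $f_T:\Mbar_{0,S}\to\Mbar_{0,T}$ which forgets the points outside $T$ and successively contracts the unstable components.
\item[(M3)] If $|T|=4$, then $\Mbar_{0,T}\cong\mathbb{P}^1$. The pullback under $f_T$ of one of its three boundary points $D_{P'|Q'}$ is the sum, with multiplicities one, of the divisors $D_{P|Q}$ with $P\supset P'$ and $Q\supset Q'$.
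\item[(M4)] The mixed Hodge structure $H^k(\M_{0,S})$ is a direct sum of copies of $\Q(-k)$.
\end{enumerate}

The last fact holds because $\M_{0,S}$ is the complement of a hyperplane arrangement in $\C^{n-3}$. By Arnol'd and Brieskorn~\cite{Arnold,Brieskorn}, the integral cohomology ring of such a complement is torsion-free, and is generated by the pullbacks of the generator of $H^1(\C^*;\Z)=\Z(-1)$ along the equations of the hyperplanes.

\subsection{The spaces $\Mdelta_{0,S}$ and the gravity cooperad}\label{parBrown}

\begin{defi}[Brown's moduli space]
For a dihedral set $(S,\delta)$, the open subvariety $\Mdelta_{0,S}\subset\Mbar_{0,S}$ consists of the curves in which every node divides $S$ into two arcs.
\end{defi}

In other words, one removes the divisors $D_{P|Q}$ for which $P|Q$ is not a chord. By (M1), we are in the situation of Section~\ref{secsplitting}, with $X=\Mdelta_{0,S}$, with $U=\M_{0,S}$, and with $A$ the set of chords, ordered arbitrarily. The intersection $D_I$ is empty unless $I$ is a dissection. For a dissection $\di$, gluing gives
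\begin{equation}\label{eqproduct}
D_\di\cong\prod_{p\in P(\di)}\M^{\delta(p)}_{0,E(p)}\qquad\text{and}\qquad D^\circ_\di\cong\prod_{p\in P(\di)}\M_{0,E(p)}\ .
\end{equation}
Indeed, consider a curve glued from a family $(C_p)_{p\in P(\di)}$. A node of $C_p$ that divides $E(p)$ into $P$ and $Q$ divides $S$ into $\bigcup_{e\in P}S_e$ and $\bigcup_{e\in Q}S_e$, and these are arcs exactly when $P$ and $Q$ are.

\begin{defi}[Dihedral gravity cooperad {\cite{Getzler,DV}}]
The dihedral module
$$\Grav(S,\delta):=\det(S)\otimes H^{\bullet+n-3}(\M_{0,S})(-1)\ ,\qquad \det(S):=\textstyle\bigwedge^n\Q^S\ ,$$
equipped with the signed residues as structure maps $\Delta_\di$, is the \emph{dihedral gravity cooperad}. Its linear dual is the dihedral gravity operad.
\end{defi}

Explicitly, trivialize the determinant lines and order $P(\di)$. Then $\Delta_\di$ is the map
$$\Res_\di:H^\bullet(\M_{0,S})\longrightarrow H^\bullet(D_\di^\circ)\cong\bigotimes_{p\in P(\di)}H^\bullet(\M_{0,E(p)})\ ,$$
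followed by multiplication by a sign on each K\"unneth summand $\bigotimes_pH^{k_p}(\M_{0,E(p)})$. The values of these signs will not matter.

\subsection{Equations and retractions}

The maps of this subsection appear in~\cite[\S 2]{Brown} and~\cite[\S 2]{BD}. We prove the properties that we need.

\begin{lem}\label{lemforget}
Let $T\subset S$ with $|T|\geq 3$, and write $\delta$ also for the induced dihedral structure on $T$. Then $f_T$ maps $\Mdelta_{0,S}$ to $\Mdelta_{0,T}$.
\end{lem}

\begin{proof}
Each node of $f_T(C)$ is the image of a node of $C$. If the latter divides $S$ into arcs $P$ and $Q$, then the former divides $T$ into $P\cap T$ and $Q\cap T$, which are arcs of $T$.
\end{proof}

\begin{prop}\label{propgeometry}\leavevmode
\begin{enumerate}[(a)]
\item For each chord $c$, the divisor $D_c$ is the zero scheme of a regular function $u_c$ on $\Mdelta_{0,S}$.
\item For each dissection $\di$, there is a morphism $r_\di:\Mdelta_{0,S}\to D_\di$ that restricts to the identity of $D_\di$.
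\end{enumerate}
\end{prop}

\begin{proof}
(a) Number the sides cyclically. Let $i,i+1$ be the sides at one endpoint of $c$, and let $j,j+1$ be the sides at the other. They form a set $T$ with four elements. The space $\Mdelta_{0,T}$ is $\mathbb{P}^1$ minus the point $\{i,j\}|\{i+1,j+1\}$. We identify it with $\C$ by placing $\{i+1,j\}|\{j+1,i\}$ at $0$ and $\{i,i+1\}|\{j,j+1\}$ at $1$. By Lemma~\ref{lemforget}, $u_c:=f_T$ is a regular function on $\Mdelta_{0,S}$. By (M3), its divisor is the sum of the $D_{c'}$ over the chords $c'$ that separate $\{i+1,j\}$ from $\{j+1,i\}$. Such a chord has one endpoint between $i$ and $i+1$ and the other between $j$ and $j+1$, so $c$ is the only one.

(b) For each $p\in P(\di)$ and each $e\in E(p)$, choose a side $s_e$ in the arc $S_e$. The map $e\mapsto s_e$ is a dihedral bijection from $E(p)$ onto a subset $T_p\subset S$. By Lemma~\ref{lemforget} and~\eqref{eqproduct}, we get a morphism
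$$r_\di:=(f_{T_p})_{p\in P(\di)}:\Mdelta_{0,S}\longrightarrow\prod_{p\in P(\di)}\M^{\delta(p)}_{0,E(p)}\cong D_\di\ .$$
Let $C\in D_\di$ be glued from $(C_p)_{p\in P(\di)}$, and fix $p$. If $e\in E(p)$ is a chord, the part of $C$ attached to $C_p$ at $e$ carries the marked points $S_e$, of which $f_{T_p}$ keeps only $s_e$. This part is therefore contracted, and its point of attachment receives the mark $s_e$. Hence $f_{T_p}(C)=C_p$ for every $p$, that is, $r_\di(C)=C$.
\end{proof}

\section{Purity and cofreeness}\label{secmain}

We now combine the two preceding sections, and then record a few consequences.

\subsection{Proof of Theorems A and B}

\begin{thm}\label{thmdecomposition}
For each dihedral set $(S,\delta)$, the map
$$\Psi:\bigoplus_{\di\in\Diss(S,\delta)}H^{\bullet-|\di|}(D_\di)\longrightarrow H^\bullet(\M_{0,S})\ ,\qquad\Psi(x)=\omega_\di\wedge r_\di^*(x)\quad\text{for }x\in H^\bullet(D_\di)\ ,$$
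is an isomorphism and satisfies~\eqref{eqtriangular}.
\end{thm}

\begin{proof}
By Proposition~\ref{propgeometry}, we may apply Proposition~\ref{propsplitting} with $\sigma_\di=r_\di^*$, and with $\sigma_I=0$ when $D_I$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem A]
On the summand $\di=\varnothing$, the map $\Psi$ is the restriction $H^k(\Mdelta_{0,S})\to H^k(\M_{0,S})$. This morphism of mixed Hodge structures is thus injective. By (M4) its target is a sum of copies of $\Q(-k)$, and hence so is its source.
\end{proof}

In particular, restriction identifies
$$\mathcal{X}(S,\delta):=\det(S)\otimes H^{\bullet+n-3}(\Mdelta_{0,S})(-1)$$
with a dihedral submodule of $\Grav$. Theorem~B is the linear dual of the next statement.

\begin{thm}\label{thmfree}
There is a morphism of dihedral modules $\pi:\Grav\to\mathcal{X}$ which is the identity on $\mathcal{X}$. For any such $\pi$, the induced morphism
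$$\Theta:\Grav\longrightarrow\DT^c(\mathcal{X})$$
is an isomorphism of dihedral cooperads in graded mixed Hodge structures.
\end{thm}

\begin{proof}
For one dihedral set of each cardinality, choose a graded linear projection onto $\mathcal{X}(S,\delta)$ and average it over the dihedral group. Transporting the result to the other dihedral sets defines $\pi$. It respects mixed Hodge structures because, in each arity and degree, its source and target are sums of copies of the same Tate structure.

It remains to see that the morphism $\Theta$ of~\eqref{eqTheta} is bijective on each $(S,\delta)$. For this we can ignore degree shifts and Tate twists, and trivialize the determinant lines. By~\eqref{eqproduct} and the K\"unneth formula, we have $\mathcal{X}(\di)=H^\bullet(D_\di)$, so that $\Theta\circ\Psi$ is an endomorphism of $\bigoplus_\di H^\bullet(D_\di)$. Let $x=\bigotimes_px_p\in H^\bullet(D_\di)$, with each $x_p$ homogeneous. By~\eqref{eqtriangular}, we have $\Theta_{\di'}\Psi(x)=0$ unless $\di'\subset\di$, and
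$$\Theta_\di\Psi(x)=\pm\bigotimes_{p\in P(\di)}\pi\big(x_p|_{\M_{0,E(p)}}\big)=\pm x\ .$$
Thus $\Theta\circ\Psi$ is block triangular with respect to inclusion of dissections, and its diagonal blocks are invertible. It is therefore bijective. Since $\Psi$ is bijective, so is $\Theta$.
\end{proof}

\begin{rem}\label{remcanonical}
There is a canonical choice of $\pi$, and hence of $\Theta$. As in~\cite{BD}, an orientation of the polygon singles out a retraction $r_\di$: take for $s_e$ the first side of $S_e$. Apply Proposition~\ref{propsplitting} with $\sigma_\di$ the average of $r_\di^*$ over the two orientations. These sections and the functions $u_c$ are natural in $(S,\delta)$, so dihedral bijections permute the subspaces $\Psi(H^\bullet(D_\di))$. Take for $\pi$ the projection onto the subspace $\di=\varnothing$ along the others.
\end{rem}

\subsection{Consequences for the topology of $\Mdelta_{0,n}$}

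\begin{coro}\label{corointegral}
Restriction identifies $H^k(\Mdelta_{0,S};\Z)$ with a direct summand of $H^k(\M_{0,S};\Z)$. In particular, it is a free abelian group.
\end{coro}

\begin{proof}
The Gysin sequence, the classes $\omega_c$ and the sections $r_\di^*$ are defined over $\Z$. Hence Theorem~\ref{thmdecomposition} holds over $\Z$, with the same proof. We recalled in Section~\ref{parmoduli} that $H^k(\M_{0,S};\Z)$ is finitely generated and torsion-free.
\end{proof}

Put $e_n:=\sum_k(-1)^k\,b_k(\M_{0,n})\,t^{n-3-k}$, and define $e_n^\delta$ in the same way from the Betti numbers of $\Mdelta_{0,n}$.

\begin{coro}[\cite{BB,DV,AP}]\label{corobetti}
The series $f=x-\sum_{n\geq3}e_n\,x^{n-1}$ and $f^\delta=x+\sum_{n\geq3}e^\delta_n\,x^{n-1}$ are mutually inverse for composition in $x$.
\end{coro}

\begin{proof}
Since $\sum_p(|E(p)|-3)=n-3-|\di|$ and $|P(\di)|=|\di|+1$, Theorem~\ref{thmdecomposition} gives
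$$-e_n=\sum_{\di}\ \prod_{p\in P(\di)}\big(-e^\delta_{|E(p)|}\big)\ .$$
Fix a side of the $n$-gon, and sort the dissections by the number $m$ of sides of the sub-polygon that contains it. Each of the other $m-1$ sides of this sub-polygon is either a side of the $n$-gon or a chord that cuts off a smaller dissected polygon. Hence $f=x-\sum_{m\geq 3}e^\delta_m\,f^{m-1}$, which is the identity $f^\delta\circ f=x$.
\end{proof}

\begin{ex}
The Poincar\'e polynomial of $\M_{0,5}$ is $1+5q+6q^2$. The proper closed strata of $\Mdelta_{0,5}$ are five affine lines and five points, which contribute $5q+5q^2$. This leaves $1+q^2$ for $\Mdelta_{0,5}$.
\end{ex}

\subsection{The case of the Lie operad}

The degree zero part of the gravity operad is the Lie operad~\cite[3.8]{Getzler}. We thus recover the dihedral form, due to Dupont and Vallette, of the theorem of~\cite{ST}.

\begin{coro}
As a dihedral operad, the Lie operad is freely generated by a module isomorphic to $(S,\delta)\mapsto\det(S)\otimes H_{n-3}(\Mdelta_{0,S})(1)$.
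\end{coro}

\begin{proof}
Since $\M_{0,S}$ is affine of dimension $n-3$, the module $\mathcal{X}\subset\Grav$ lies in non-positive degrees. The degree zero part of $\DT^c(\mathcal{X})$ is therefore cofree on the degree zero part of $\mathcal{X}$. Apply Theorem~\ref{thmfree} and dualize.
\end{proof}

\end{document}
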